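\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode,float}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_5}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Lhat}{\widehat L_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tV}{\widetilde V}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{The Computational Complexity of\\ Gaussian Location Mixture NPMLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the nonparametric maximum likelihood estimator (NPMLE) for Gaussian location mixtures can be computed in polynomial time when the dimension $d$ is part of the input. The empirical measure of $n$ observations always has likelihood gap at most $\log n$. We show that a gap of $\delta\log n$ is attainable in time polynomial in $n$ and $d$ for every fixed $\delta>0$, and that under the Gap Exponential Time Hypothesis a gap of $o(\log n)$ is not. Under the same hypothesis, the problem remains hard when the model is true. For i.i.d.\ samples from a Gaussian location mixture in dimension $d\le\log n$, reaching a gap of $n^{-\alpha}$ takes time $n^{\Theta(\log\log n)}$ for every fixed $0<\alpha\le1$. Finally, the obstruction extends beyond maximum likelihood. Given i.i.d.\ samples from a mixture whose mixing measure lies in the unit ball, it is NP-hard to output any Gaussian location mixture, with any number of components, that is inverse-polynomially close to the truth. This yields an exponential computational separation between estimating the marginal density directly and estimating it through a mixing measure. The lower bounds encode zero-knowledge proofs in the mixing measure, so that the data can be sampled without knowing the measure that generates them.
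\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Overview}

Let $\phi$ be the standard Gaussian density on $\R^d$. For a mixing measure $\mu\in\mathcal P(\R^d)$ and data $X_1,\dots,X_n\in\R^d$, write
\[
f_\mu(x)=\int\phi(x-\theta)\,\mu(d\theta),\qquad
L_n(f_\mu)=\frac1n\sum_{i=1}^n\log f_\mu(X_i),\qquad
\Lhat=\sup_{\mu}L_n(f_\mu).
\]
A maximizer is a nonparametric maximum likelihood estimator (NPMLE) \cite{KW,Lindsay}. We call $\nu$ an \emph{$\eps$-approximate NPMLE} if
\begin{equation}\label{eq:gap}
\Lhat-L_n(f_\nu)\le\eps .
\end{equation}
The multivariate NPMLE is a basic tool in empirical Bayes denoising \cite{SG,SGS}. Recent work shows that it is unique for almost every dataset \cite{Wang}, that its version on a bounded cube is sparse \cite{HSW}, and that \eqref{eq:gap} suffices for statistical accuracy \cite{GGMT}.

The objective is concave in $\mu$, and this is a main reason for preferring the NPMLE to maximum likelihood with a prescribed number of components, which is NP-hard \cite{TD}. In low dimension, concavity does lead to good algorithms. One can discretize the support \cite{KM,SGS} and compress the data \cite{Zhang}. For $d=1$, Polyanskiy and Sellke \cite{PS} compute the atoms themselves. For general $d$, Gupta and Mukherjee \cite{GM} certify \eqref{eq:gap} in $O(n\eps^{-1}\log^{d+2}(1/\eps))$ operations, for generic data satisfying a sample-size condition and with a data-dependent constant. Both the size of a grid and the cost in \cite{GM} grow at least exponentially with $d$. Particle methods \cite{YWR} avoid grids, but have no polynomial-time guarantee.

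This leaves two basic questions. Can the NPMLE be approximated in time polynomial in $n$ and $d$? If this fails for arbitrary data, can it be done for data drawn from the model? We answer both questions, under standard complexity hypotheses.

\begin{enumerate}
\item \emph{The threshold for polynomial time is $\eps\asymp\log n$.} Under the Gap Exponential Time Hypothesis (Gap-ETH), no polynomial-time algorithm achieves \eqref{eq:gap} with $\eps=o(\log n)$ (Theorem~\ref{thm:worst}). Conversely, we give an algorithm whose cost is $d\,n^{O(1+\log(\eps^{-1}\log n))}$ (Theorem~\ref{thm:alg}). This is polynomial when $\eps=\delta\log n$. So polynomial time improves on the trivial guarantee $\eps=\log n$ by any constant factor, and by no more.

\item \emph{The problem is hard when the model is true.} Under Gap-ETH, accuracy $\eps=n^{-\alpha}$ requires time $n^{\Omega(\log\log n)}$ for i.i.d.\ samples from a Gaussian location mixture in dimension $d\le\log n$ (Theorem~\ref{thm:model}). This order is tight. It follows that a factor $\log^{\Theta(d)}$, of the kind appearing in \cite{GM}, cannot be removed from bounds that are uniform over datasets.

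\item \emph{The obstruction applies to every method that outputs a mixing measure.} Given samples from $f_\mu$ with $\mu$ supported in the unit ball, it is NP-hard to find any $\nu$ with $\|f_\nu-f_\mu\|_1\le d^{-42}$ (Theorem~\ref{thm:proper}). In dimension $d\le\log^4n$, a series estimator of $f_\mu$ converges at a polynomial rate in $n$. Under the Exponential Time Hypothesis (ETH), no polynomial-time estimator of the form $f_\nu$ does better than a polylogarithmic rate (Corollary~\ref{cor:fg}). In Efron's terminology \cite{Efron}, $g$-modeling is exponentially harder than $f$-modeling.
\end{enumerate}

To our knowledge, these are the first computational lower bounds for the Gaussian NPMLE. The result of \cite{TD} relies on the constraint on the number of components and on worst-case data. The lower bounds of \cite{DKS,BRST} concern well-specified data, but they use components with unknown nonspherical covariances, together with a restricted class of algorithms or a lattice assumption. For identity covariance, the literature on density estimation has been mainly positive. There are efficient estimators that do not output a mixture, both for finite mixtures \cite{DK,DD} and, in quasi-polynomial time, for continuous ones \cite{GKL}. There are also efficient estimators that do output a mixture when the number of components is fixed \cite{HC}. Our third result shows that in the nonparametric model the form of the output is decisive.

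The main difficulty is that a reduction from satisfiability must generate the data. If the data follow the model, the reduction has to sample from $f_\mu$ without being able to find $\mu$. We let $\mu$ encode a random proof that a formula is satisfiable. The proof is checked by constraints on five symbols, while the joint law of any $k-1$ symbols is known in advance, for a large $k$. Gaussian noise erases almost all symbols. Hence the samples can be simulated, and yet any mixture that fits them well must pass the checks. Locally simulatable proofs of this kind come from cryptography \cite{DFKNS,KPT,ISW}, and Lemma~\ref{lem:zk} is a simple variant of the constructions there. The reduction from noise to erasures appears in \cite{DDF}. Broadbent and Grilo \cite{BG} used local simulation to prove hardness of a quantum marginal problem.

For the NPMLE there is a second difficulty. The likelihood reflects the sampling distribution only when $n\ge e^{Cd}$. Polynomial time in $n$ then allows a search over $O(d)$ bits, so a hard instance must store an unbounded number of bits in each coordinate. Storing them as digits fails, because the leading digits are far more visible through the noise than the last ones. We instead store $\Theta(b\log b)$ symbols in $\R^b$ as the phases of random frequencies of comparable length. A Riesz product \cite{Zygmund} prescribes all the phases at once (Lemma~\ref{lem:riesz}).

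Two questions remain open. For $\eps=\delta\log n$, our bounds place the optimal exponent of $n$ between the orders $\log\log(1/\delta)$ and $\log(1/\delta)$. Also, for data drawn exactly from the model, we do not know whether a constant likelihood gap is attainable in polynomial time. The constants in our lower bounds are large, and we have not tried to optimize them.

\subsection{Organization of the Paper}

Section~\ref{sec:main} contains all statements, and the proofs follow the references.
\begin{enumerate}
\item Section~\ref{sec:lower} gives the lower bounds for the NPMLE. They are proved in Section~\ref{sec:lowerproofs}.
\item Section~\ref{sec:alg} gives the algorithm and the resulting threshold. The analysis is in Section~\ref{sec:algproofs}.
\item Section~\ref{sec:proper} treats arbitrary estimators of the form $f_\nu$. The proofs are in Section~\ref{sec:properproofs}.
\end{enumerate}

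\section{Main results}\label{sec:main}

\subsection{Lower Bounds for Approximate NPMLEs}\label{sec:lower}

\subsubsection{Computational model and hypotheses}

In the lower bounds, an algorithm is a randomized Turing machine that may read as many binary digits of the data as its running time permits. It must succeed with probability at least $2/3$. It may return a measure as a list of atoms and weights or, more generally, as a circuit that samples from the measure. The support is unrestricted.

We use the randomized forms of two standard hypotheses.

\medskip\noindent\textbf{ETH} \cite{IPZ}. No algorithm decides satisfiability of 3-CNF formulas in time $2^{o(N)}$, where $N$ is the number of variables plus the number of clauses.

\medskip\noindent\textbf{Gap-ETH} \cite{Dinur,MR}. There are $c_0,\gamma_0\in(0,1)$ and an integer $\Delta\ge1$ such that no algorithm solves the following problem in time $O(2^{c_0N})$. The input is a 3-CNF formula with $N$ variables, each occurring in at most $\Delta$ clauses. The task is to distinguish satisfiable formulas from \emph{far} formulas, in which every assignment violates at least $\gamma_0N$ clauses.

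\medskip
The bound on occurrences entails no loss of generality, by the linear-size reduction of \cite{PY}.

\subsubsection{Arbitrary data}

We have $\Lhat\le\log\phi(0)$, and the empirical measure has $f_\mu(X_i)\ge\phi(0)/n$ for all $i$. So it satisfies \eqref{eq:gap} with $\eps=\log n$. In polynomial time, this can be improved only by a constant factor.

\begin{theorem}[Inapproximability]\label{thm:worst}
Assume Gap-ETH. There are $c,\delta_0>0$ such that, even for datasets with $d\le\log n$, no algorithm computes an $\eps$-approximate NPMLE, or the number $\Lhat$ to additive error $\eps$, in either of the following regimes.
\begin{enumerate}
\item[(i)] $\eps=\delta\log n$ for a fixed $0<\delta\le\delta_0$, in time $O(n^{c\log\log(1/\delta)})$.
\item[(ii)] $\eps=\sqrt{\log n}$, in time $O(n^{c\log\log\log n})$.
\end{enumerate}
\end{theorem}

The same holds for rational input. Indeed, if the data lie in $[-R,R]^d$, projecting a mixing measure onto this cube does not decrease its likelihood. After projection, $\log f_\nu$ is $2R\sqrt d$-Lipschitz on the cube. So the data may be rounded to $O(\log(2+dR/\eps))$ digits at the price of doubling $\eps$.

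\subsubsection{Data drawn from the model}

\begin{theorem}[Hardness under correct specification]\label{thm:model}
Assume Gap-ETH. For every $0<\alpha\le1$ there is $c>0$ such that no algorithm running in time $O(n^{c\log\log n})$ has the following property. For all large $n$, all $d\le\alpha\log n$ and all $\mu$ supported in the ball $B(0,5\sqrt{\log n})\subset\R^d$, given $X_1,\dots,X_n$ drawn independently from $f_\mu$, it returns an $n^{-\alpha}$-approximate NPMLE with probability at least $2/3$.
\end{theorem}

The probability here is over both the sample and the algorithm. In particular, no algorithm achieves \eqref{eq:gap} for all datasets in time
\[
(n/\eps)^{O(1)}\,2^{O(d)}\,\log^{o(d)}(n/\eps).
\]
Remark~\ref{rem:tight} shows that Theorem~\ref{thm:model} is sharp up to the value of $c$.

\subsection{An Algorithm with Linear Dependence on the Dimension}\label{sec:alg}

For a mixing measure $\mu$, define the score and a family of probability vectors on $\{1,\dots,n\}$ by
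\[
\Psi_\mu(\theta)=\frac1n\sum_{i=1}^n\frac{\phi(X_i-\theta)}{f_\mu(X_i)},\qquad
\pi_\theta(i)=\frac{\phi(X_i-\theta)}{nf_\mu(X_i)\Psi_\mu(\theta)}.
\]
The outer loop of our algorithm is the classical vertex direction method with Lindsay's stopping bound \cite{Lindsay}. It needs an approximate global maximizer of $\Psi_\mu$. We find one by a sampled version of the mean-shift iteration in which the batch size doubles at every step.

\paragraph{Procedure \textnormal{\textsc{SampledShift}}$(\mu,T)$.}
Let $\theta_0$ be a uniformly chosen data point. For $j=1,\dots,T$, draw $2^j$ independent indices from $\pi_{\theta_{j-1}}$, and let $\theta_j$ be the average of the corresponding data points. Return $\theta_T$.

\begin{algorithm}[H]
\caption{Vertex directions with sampled mean shift}\label{alg:main}
\begin{algorithmic}[1]
\Require $X_1,\dots,X_n\in\R^d$ with $n\ge2$, and $0<\eps\le\log n$.
\State Set $T=\lceil\log_2(4\eps^{-1}\log n)\rceil$, $\eps_1=\min\{\eps/2,1\}$ and $h=\eps_1/(8n^2)$.
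\State Set $I=1+\lceil16n^2\eps_1^{-2}\log n\rceil$ and $\mu=n^{-1}\sum_i\delta_{X_i}$.
\Loop
\State Run \textsc{SampledShift}$(\mu,T)$ independently $\lceil4n^{4T+2}\log(nI)\rceil$ times.
\State Let $\theta$ be the output with the largest value of $\Psi_\mu$.
\State If $\Psi_\mu(\theta)\le e^{\eps/2}$, \Return $\mu$. Otherwise set $\mu\gets(1-h)\mu+h\delta_\theta$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Accuracy and arithmetic complexity]\label{thm:alg}
For every dataset, Algorithm~\ref{alg:main} returns a finitely supported $\eps$-approximate NPMLE with probability at least $1-1/n$. Counting exponentials and random draws as operations, its cost is at most
\[
d\,n^{C(1+\log(\eps^{-1}\log n))},
\]
where $C$ is a numerical constant.
\end{theorem}

The exponent in Theorem~\ref{thm:worst}(i) tends to infinity as $\delta\to0$. Together, the two theorems give the following.

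\begin{corollary}[The polynomial-time threshold]\label{cor:threshold}
For every fixed $\delta>0$, a $(\delta\log n)$-approximate NPMLE can be computed in time polynomial in $n$ and $d$. Under Gap-ETH, this is impossible for every accuracy $\eps(n)=o(\log n)$.
\end{corollary}

\begin{remark}[Sharpness of Theorem~\ref{thm:model}]\label{rem:tight}
Lee, Li, Musco, Phillips and Tai \cite[Theorem 1]{LLMPT} maximize an unweighted sum of $n$ Gaussian kernels within a factor $1-\eps$, with high probability, in $(nd/\eps)^{O(1)}\log^{O(d)}(nd/\eps)$ operations. Normalized weights can be rounded to multiples of $\eps/n^2$ and represented by repeated points. Using their procedure in lines 4--5 of Algorithm~\ref{alg:main} gives a bound of the same form for the NPMLE when $\eps\le1/2$. For $d\le\log n$ and $\eps=n^{-\alpha}$, this is $n^{O(\log\log n)}$.
\end{remark}

\subsection{Hardness of Proper Estimation}\label{sec:proper}

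We call a density estimator \emph{proper} if it returns a mixing measure $\nu\in\mathcal P(\R^d)$ and estimates the density by $f_\nu$. This includes constrained and penalized NPMLEs, minimum-distance estimators, and particle methods with any number of particles.

\begin{theorem}[Proper estimation is NP-hard]\label{thm:proper}
Suppose that an algorithm, given independent samples from $f_\mu$ for an arbitrary $\mu$ supported in $[0,1/d]^d$, returns with probability at least $2/3$ a measure $\nu$ with
\[
\|f_\nu-f_\mu\|_1\le d^{-42}.
\]
If it runs in time polynomial in $d$, then $\mathrm{NP}=\mathrm{RP}$. If it runs in time $2^{o(d^{1/3})}$, then ETH fails.
\end{theorem}

The cube $[0,1/d]^d$ lies in the unit ball, where the classical Hermite series estimator performs well.

\begin{corollary}[Separation of $f$-modeling and $g$-modeling]\label{cor:fg}
Consider estimating $f_\mu$ in $L^1$ from $n$ independent samples as $n\to\infty$, uniformly over $d\le\log^4n$ and over $\mu$ supported in the unit ball of $\R^d$.
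\begin{enumerate}
\item[(i)] Expected error $O(n^{-1/17})$ is attained by a polynomial-time estimator. It is also attained by a proper estimator.
\item[(ii)] Under ETH, no estimator that is both proper and polynomial-time attains error $(\log n)^{-127}$ with probability $2/3$.
\end{enumerate}
\end{corollary}

\section*{AI Statement}
This paper, including its proofs, was produced by an AI system.

\section{Proofs of Results in Section \ref{sec:lower}}\label{sec:lowerproofs}

We write $G$ for a standard Gaussian vector and $Q$ for the density of $N(0,2I)$, in the dimension given by the context. For a real trigonometric polynomial $V(\theta)=\sum_\omega c_\omega e^{\ii\langle\omega,\theta\rangle}$ with arbitrary real frequencies, set
\begin{equation}\label{eq:deconv}
\tV(x)=\sum_\omega c_\omega e^{\|\omega\|^2/2}e^{\ii\langle\omega,x\rangle}.
\end{equation}
Then $\tV$ is real and bounded, and $\E\tV(\theta+G)=V(\theta)$. Hence $\int\tV f_\nu=\int V\,d\nu$ for every $\nu$.

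\subsection{A locally simulatable system of equations}

Let $\varphi$ be a 3-CNF formula, with distinct variables in each clause. Regard its variables $w_v$ as elements of $\F$. For each variable, impose the three conditions $w_v-2\ne0$, $w_v-3\ne0$ and $w_v-4\ne0$. For each clause, require the sum of its literals, written as $w_v$ or $1-w_v$, to be nonzero. The solutions are exactly the satisfying assignments. Index these conditions by $e\in\mathcal E$ and write them as
\[
\lambda_e(w)+c_e\ne0,
\]
where $\lambda_e$ is linear in a nonempty set $\mathrm{var}(e)$ of at most three variables.

Fix $k\ge2$. For $l\in\mathbb Z/k\mathbb Z$, introduce $\F$-valued unknowns, called \emph{symbols},
\[
w_{v,l},\qquad a_{e,i,l}\ \ (0\le i\le k),\qquad r_{e,i,l}\text{ and }u_{e,i}\ \ (1\le i\le k),
\]
subject to the \emph{constraints}
\begin{align}
a_{e,0,l}&=\lambda_e(w_{\cdot,l})+c_e\mathbf 1_{\{l=0\}},\label{eq:c1}\\
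a_{e,i,l}&=u_{e,i}\,a_{e,i-1,l}+r_{e,i,l}-r_{e,i,l+1},\qquad 1\le i\le k,\label{eq:c2}\\
a_{e,k,l}&=\mathbf 1_{\{l=0\}}.\label{eq:c3}
\end{align}
Each constraint involves at most five symbols, and there are no more constraints than symbols.

The \emph{type} of a symbol is its name with the index $v$ or $e$ deleted. There are at most $4k^2$ types. The \emph{scope} of a symbol is $\{v\}$ or $\mathrm{var}(e)$, according to its index. The scope of a set of symbols is the union of their scopes.

\begin{lemma}[Soundness and local simulation]\label{lem:zk}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that each variable occurs in at most $\Delta$ clauses. If some assignment of the symbols violates only $j$ constraints, then some Boolean assignment violates at most $\Delta j$ clauses.
\item[(ii)] To each set $W$ of symbols with fewer than $k$ types, one can associate a law $\mathsf S_W$ on $\F^W$. Given $\varphi$, it can be sampled in polynomial time, and tabulated in $5^{3k|W|}$ times polynomial time. If $\varphi$ is satisfiable, there is a law $\mathsf H$ on solutions of \eqref{eq:c1}--\eqref{eq:c3} whose marginal on every such $W$ is $\mathsf S_W$.
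\item[(iii)] Under $\mathsf H$, sets of symbols with pairwise disjoint scopes are mutually independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_v=\sum_lw_{v,l}$. If all constraints with index $e$ hold, summing them over $l$ gives
\begin{equation}\label{eq:prod}
1=u_{e,k}\cdots u_{e,1}\,(\lambda_e(w)+c_e).
\end{equation}
So $w$ fails at most $j$ of the conditions in $\mathcal E$. Replace its non-Boolean entries by zero. Each failed condition accounts for at most $\Delta$ violated clauses, which proves (i).

For (ii), note that each type excludes at most one value of $l_0$ or of $i_0$ below. So we can choose $l_0$ and $1\le i_0\le k$ such that $W$ contains none of the symbols
\[
w_{v,l_0},\qquad a_{e,i,l_0},\qquad u_{e,i_0},\qquad r_{e,i_0,l}.
\]
Take the first such pair. Call the symbols $w_{v,l}$ with $l\ne l_0$, and $r_{e,i,l}$, $u_{e,i}$ with $i\ne i_0$, \emph{free}. Draw them independently and uniformly, with the $u_{e,i}$ drawn from $\F\setminus\{0\}$. For $l\ne l_0$, compute $a_{e,i,l}$ forward from \eqref{eq:c1} when $i<i_0$, and backward from \eqref{eq:c3} when $i\ge i_0$. This uses \eqref{eq:c2} only for $i\ne i_0$. Each symbol of $W$ is now a function of at most $3k$ free symbols. Let $\mathsf S_W$ be the resulting law. It is defined whether or not $\varphi$ is satisfiable.

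Now fix a satisfying assignment $w$, and let $\mathsf H$ be uniform on the solutions with $\sum_lw_{v,l}=w_v$ for all $v$. In any solution all $u_{e,i}$ are nonzero, by \eqref{eq:prod}. We claim that every choice of the free symbols extends to exactly $5^{|\mathcal E|}$ such solutions.

First, $w$ determines the symbols $w_{v,l_0}$. The forward and backward recursions then determine all $a_{e,i,l}$. The sum $\sum_la_{e,i_0-1,l}$ is nonzero because $w$ satisfies condition $e$. Hence summing \eqref{eq:c2} over $l$ at $i=i_0$ determines $u_{e,i_0}$. Finally, the map $(r_l)\mapsto(r_l-r_{l+1})$ is five-to-one onto the vectors of sum zero. So there are five choices of $r_{e,i_0,\cdot}$, one for each value of $r_{e,i_0,0}$. This proves the claim.

Thus, under $\mathsf H$, the free symbols and the symbols $r_{e,i_0,0}$ are independent and uniform. This proves (ii). A symbol with index $v$ is a function of those of these variables that have index $v$. A symbol with index $e$ is a function of those with index $e$ or with index in $\mathrm{var}(e)$. This proves (iii).
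\end{proof}

\subsection{Storing many symbols in few dimensions}

Let
\[
K_J(u)=\sum_{|z|<J}\Bigl(1-\frac{|z|}J\Bigr)e^{\ii zu}\ge0
\]
be the Fej\'er kernel, and put $F=K_5/5$. The Fourier coefficients of $F$ are nonnegative and sum to one. Also $\sum_{a\in\F}F(u-2\pi a/5)=1$ for all $u$. We can therefore \emph{decode} a phase $u$ to a random element of $\F$, choosing $a$ with probability $F(u-2\pi a/5)$.

\begin{lemma}[Phase encoding]\label{lem:riesz}
Fix an integer $J\ge5$. Let $t$ be sufficiently large in terms of $J$, and set
\[
b=\lfloor\sqrt t\rfloor,\qquad m=\Bigl\lfloor\frac{b\log b}{4\log(4J+1)}\Bigr\rfloor .
\]
Draw $\xi_1,\dots,\xi_m$ independently from $N(0,(100t/b)I_b)$. With probability at least $0.99$, we have $\max_j\|\xi_j\|^2\le200t$, and there are $\mu_y\in\mathcal P(\R^b)$, indexed by $y\in\F^m$, such that
\begin{gather}
\int F\bigl(\langle\xi_j,\theta\rangle-2\pi y_j/5\bigr)\,\mu_y(d\theta)\ge1-\frac5J,\qquad1\le j\le m,\label{eq:read}\\
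f_{\mu_y}=(1-e^{-t})\,Q+e^{-t}q_y .\label{eq:hide}
\end{gather}
Here $q_y\le2Q$ is a probability density, and $q_y/Q$ is an explicit trigonometric polynomial with at most $(4J+1)^m$ terms.
\end{lemma}

\begin{proof}
Let $\mathcal Z=\{-2J,\dots,2J\}^m\setminus\{0\}$. Write $\xi_j=\sqrt{2t/b}\,\zeta_j$, so that $\zeta_j\sim N(0,50I_b)$. For $z\in\mathcal Z$, put $\xi_z=\sum_jz_j\xi_j$ and $\zeta_z=\sum_jz_j\zeta_j$. Then
\[
\E e^{-\|\zeta_z\|^2/4}=(1+25\|z\|^2)^{-b/2}\le5^{-b}\|z\|^{-b}.
\]
The number of $z$ with at most $\sqrt b$ nonzero entries is at most $(4Jm+1)^{\sqrt b}=e^{o(b)}$. Every other $z$ has $\|z\|^{-b}\le b^{-b/4}$, and $|\mathcal Z|\le b^{b/4}$ by the choice of $m$. Hence
\[
\E\sum_{z\in\mathcal Z}e^{-\|\zeta_z\|^2/4}\le5^{-b}e^{o(b)}.
\]
By Markov's inequality, the sum is at most $e^{-b}$ with probability tending to one. A chi-squared tail bound gives $\max_j\|\zeta_j\|^2\le100b$ with probability tending to one. Assume both events. Then $\|\xi_j\|^2\le200t$. Since $2t/b\ge1$, we also have
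\begin{equation}\label{eq:dissociated}
\sum_{z\in\mathcal Z}e^{-\|\xi_z\|^2/4}\le\Bigl(\sum_{z\in\mathcal Z}e^{-\|\zeta_z\|^2/4}\Bigr)^{2t/b}\le e^{-2t}.
\end{equation}

Consider the nonnegative Riesz product
\[
R_y(\theta)=\prod_{j=1}^mK_J\bigl(\langle\xi_j,\theta\rangle-2\pi y_j/5\bigr)
=1+\sum_{z\in\mathcal Z}c_ze^{\ii\langle\xi_z,\theta\rangle},\qquad|c_z|\le1 .
\]
Let $\mu_y$ have density $R_y\phi/Z_y$, where $Z_y=\E R_y(G)$. Completing the square gives
\[
\frac{f_{\mu_y}(x)}{Q(x)}=\frac{\E R_y(x/2+G/\sqrt2)}{Z_y}
=\frac1{Z_y}\Bigl(1+\sum_{z\in\mathcal Z}c_ze^{-\|\xi_z\|^2/4}e^{\ii\langle\xi_z,x\rangle/2}\Bigr).
\]
By \eqref{eq:dissociated}, both $Z_y$ and the last bracket are within $e^{-2t}$ of one. So $|f_{\mu_y}/Q-1|\le3e^{-2t}\le e^{-t}$. The function $q_y=Q+e^t(f_{\mu_y}-Q)$ therefore lies between $0$ and $2Q$, integrates to one, and satisfies \eqref{eq:hide}.

For \eqref{eq:read}, expand $F(\langle\xi_j,\theta\rangle-2\pi y_j/5)R_y(\theta)$ in the same way. The indices lie in $\mathcal Z\cup\{0\}$, and the coefficients have modulus at most one. The coefficient at $z=0$ is an average of the numbers $1-|z'|/J$ with $|z'|\le4$, so it is at least $1-4/J$. By \eqref{eq:dissociated}, the integral in \eqref{eq:read} is at least $(1-4/J-e^{-2t})/(1+e^{-2t})\ge1-5/J$.
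\end{proof}

\subsection{The sampling distribution}

Let $\Delta$ and $\gamma_0$ be as in Gap-ETH, and put $\gamma=\gamma_0/\Delta$ and $A=10^5$. Fix an integer $k\ge4A$. In the rest of this section, $C$ and $t_0$ denote sufficiently large constants that depend only on $k$, $\Delta$ and $\gamma$. Let $\varphi$ be a formula with $N$ variables as in Gap-ETH, and let $t$ be an integer with $t_0\le t\le N$. Set
\begin{equation}\label{eq:params}
s=\frac{\gamma}{10}Ne^{-At},\qquad \kappa=\frac{s\gamma}{10},\qquad\beta=Ne^{-kt/2}.
\end{equation}
The likelihood gap of the reduction will be of order $\kappa$, and the simulation error will be $\beta$. For $t_0$ large, we have $\beta\le\kappa$ and $\kappa\ge e^{-At}$.

\begin{proposition}\label{prop:reduction}
There is a randomized construction, which succeeds with probability at least $0.99$, of a dimension $d$, a positive probability density $p$ on $\R^d$, and a trigonometric polynomial $V\ge0$ with the following properties.
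\begin{enumerate}
\item[(a)] We have $N/\log t\le d\le CN/\log t$. One can evaluate $p$, $V$ and $\tV$, and sample from $p$, in time $e^{C(d+t)}$.
\item[(b)] We have $p\le2^dQ$ and $\|\tV\|_\infty\le e^{At/2}$. For all $\theta\in\R^d$,
\[
\E e^{-s\tV(\theta+G)}\le e^{\kappa-sV(\theta)}.
\]
\item[(c)] If $\varphi$ is far, then $V\ge\gamma$ on $\R^d$.
\item[(d)] If $\varphi$ is satisfiable, then $s\int\tV p\le3\kappa$, and there is $\mu\in\mathcal P(\R^d)$ with
\[
e^{-\beta}p\le f_\mu\le2^dQ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Blocks.} Form the system \eqref{eq:c1}--\eqref{eq:c3}. It has between $N$ and $CN$ symbols, and each symbol occurs in at most $C$ constraints. Choose a constant $J\ge5$ such that the number of constraints is at most $\gamma JN/250$. Apply Lemma~\ref{lem:riesz}, and note that $m\le t\le N$.

Split the symbols of each type into \emph{blocks} of size $m$, padding the last block with zeros. The number $M$ of blocks satisfies $N/m\le M\le CN/m$. Put $d=bM$. The bounds on $d$ in (a) follow from the definitions of $b$ and $m$.

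Write points of $\R^d$ as $x=(x^1,\dots,x^M)$ and assignments of the symbols as $y=(y^1,\dots,y^M)$. To the symbol in position $j$ of block $\ell$, associate the phase $\langle\xi_j,\theta^\ell\rangle$.

\emph{The function $V$.} Given $\theta$, decode all phases independently. For a constraint $c$, let $V_c(\theta)$ be the probability that the decoded symbols violate $c$. Put $V=N^{-1}\sum_cV_c$. If $\varphi$ is far, every assignment of the symbols violates at least $\gamma N$ constraints, by Lemma~\ref{lem:zk}(i). This proves (c).

Each $V_c$ is a sum of at most $5^5$ products, each consisting of at most five translates of $F$. Its coefficients therefore have absolute sum at most $5^5$, and its frequencies have norm at most $20\sqrt{200t}$. By \eqref{eq:deconv},
\[
\|\tV_c\|_\infty\le5^5e^{40000t}.
\]
The exponent here does not depend on $k$. It follows that $\|\tV\|_\infty\le e^{At/2}$.

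The function $\tV_c$ depends only on the blocks that contain symbols of $c$. So changing one block $x^\ell$ changes $\tV(x)$ by at most $D=CmN^{-1}e^{40000t}$. Suppose that $X$ has independent blocks. The bounded differences inequality \cite{McD} states that $\E e^{u(\tV(X)-\E\tV(X))}\le e^{u^2MD^2/8}$ for real $u$. Since $MD^2\le e^{At}/N$ and $s^2e^{At}/N=\kappa$, we obtain
\begin{equation}\label{eq:mgf}
\E\exp\bigl\{\pm s\bigl(\tV(X)-\E\tV(X)\bigr)\bigr\}\le e^{\kappa}.
\end{equation}
Taking $X=\theta+G$ proves the last assertion of (b).

\emph{The density $p$.} Join two blocks by an edge if their scopes intersect. This graph has maximum degree at most $Cm$. Call a set $S$ of blocks \emph{scattered} if every connected component of the induced subgraph has fewer than $k$ blocks. The symbols of such a component $W$ have fewer than $k$ types, so $\mathsf S_W$ is defined. For scattered $S$, let
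\[
p_S(x)=\prod_{\ell\notin S}Q(x^\ell)\prod_{W\text{ component of }S}\E_{y\sim\mathsf S_W}\prod_{\ell\in W}q_{y^\ell}(x^\ell).
\]
This is a probability density. Now let $S$ contain each block independently with probability $e^{-t}$, and define
\[
p=\E[\,p_S\mid S\text{ is scattered}\,].
\]
We have $p\le2^MQ\le2^dQ$, and the term $S=\varnothing$ gives $p\ge2^{-d}Q$. There are at most $2^d$ sets $S$. Each $\mathsf S_W$ can be tabulated, and each $q_y$ evaluated, in time $e^{Cm}N^C$. We sample from $q_y$ by rejection from $Q$. Since $m\le t$ and $N\le d\log t$, this completes the proof of (a) and (b).

A set is scattered exactly when it contains no connected set of $k$ blocks. A connected set can be ordered so that each block after the first is adjacent to an earlier one. So there are at most $M(Ckm)^k$ connected sets of size $k$. Harris's inequality \cite{Harris} states that decreasing events are positively correlated under a product measure. It gives
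\begin{equation}\label{eq:harris}
\Pr(S\text{ is scattered})\ge(1-e^{-kt})^{M(Ckm)^k}\ge\exp\{-2M(Ckt)^ke^{-kt}\}\ge e^{-\beta}.
\end{equation}

\emph{The satisfiable case.} Let
\[
\mu=\E_{y\sim\mathsf H}\bigl[\mu_{y^1}\otimes\dots\otimes\mu_{y^M}\bigr].
\]
Expanding each factor by \eqref{eq:hide} gives
\[
f_\mu(x)=\E_S\Bigl[\prod_{\ell\notin S}Q(x^\ell)\;\E_{y\sim\mathsf H}\prod_{\ell\in S}q_{y^\ell}(x^\ell)\Bigr]\le2^dQ(x).
\]
Distinct components of $S$ have disjoint scopes. By Lemma~\ref{lem:zk}(ii) and (iii), the expression in brackets equals $p_S(x)$ whenever $S$ is scattered. Discarding the other sets and using \eqref{eq:harris} yields $f_\mu\ge e^{-\beta}p$.

Finally, let $X=\theta+G$ with $\theta\sim\mu$, and condition on $y$. Then $X$ has independent blocks. Since $y$ satisfies every constraint, a constraint can fail only if one of its symbols is decoded incorrectly. By \eqref{eq:read}, $\E[V_c(\theta)\mid y]\le25/J$. The choice of $J$ now gives $\E[\tV(X)\mid y]\le\gamma/10$. Hence \eqref{eq:mgf} implies $\int e^{s\tV}f_\mu\le e^{2\kappa}$. By Jensen's inequality,
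\[
s\int\tV p\le\log\int e^{s\tV}p\le\beta+2\kappa\le3\kappa.\qedhere
\]
\end{proof}

\subsection{Passing to a finite sample}

Let $X_1,\dots,X_n$ be independent with density $p$, where
\begin{equation}\label{eq:n}
n\ge e^{12d+7At}.
\end{equation}
Write $\Pn$ for the empirical average. The reduction can compute the statistic
\[
\Gamma_n=\Pn(\log p+s\tV).
\]

\begin{lemma}[Likelihood bounds]\label{lem:sample}
With probability at least $0.99$,
\begin{equation}\label{eq:upper}
L_n(f_\nu)\le\Gamma_n+2\kappa+\log\int e^{-sV}d\nu\qquad\text{for all }\nu\in\mathcal P(\R^d).
\end{equation}
If $\varphi$ is satisfiable, then $\Lhat\ge\Gamma_n-5\kappa$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reduction} and \eqref{eq:params},
\[
s\|V\|_\infty\le s\|\tV\|_\infty\le Ne^{-At/2}\le d.
\]
Put $\tau=\phi(0)n^{-1/3}$, $\bar p=\max\{p,\tau\}$ and $g=e^{-s\tV}/\bar p$. Let $P$ denote expectation under $p$, and define
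\[
Y=\sup_{\theta\in\R^d}\bigl|(\Pn-P)[g\,\phi(\cdot-\theta)]\bigr|.
\]
Since $\phi(x)=\phi(0)\E e^{\ii\langle G,x\rangle}$, we have $Y\le\phi(0)\,\E_G|(\Pn-P)[g\,e^{\ii\langle G,\cdot\rangle}]|$. Bounding the variance for each fixed $G$ gives
\[
\E Y\le\phi(0)\|g\|_\infty n^{-1/2}\le e^dn^{-1/6}.
\]
By Proposition~\ref{prop:reduction}(b) and $p\le\bar p$, for every $\theta$,
\[
\Pn[g\,\phi(\cdot-\theta)]\le e^{\kappa-sV(\theta)}+Y\le e^{\kappa-sV(\theta)}(1+e^dY).
\]
Integrate this against $\nu$ and use $\Pn\log(gf_\nu)\le\log\Pn(gf_\nu)$. We obtain
\begin{align*}
L_n(f_\nu)&=\Gamma_n+\Pn\log(gf_\nu)+\Pn\log(\bar p/p)\\
&\le\Gamma_n+\kappa+\log\int e^{-sV}d\nu+\bigl\{e^dY+\Pn\log(\bar p/p)\bigr\}.
\end{align*}
The term in braces is nonnegative and does not depend on $\nu$. Using $\log u\le\sqrt u$ and $\sqrt{\phi(0)}\int\sqrt Q=8^{d/4}$, we find
\[
P\log(\bar p/p)\le\sqrt\tau\int\sqrt p\le n^{-1/6}\,2^{d/2}8^{d/4}\le e^dn^{-1/6}.
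\]
So the term in braces has expectation at most $2e^{2d}n^{-1/6}\le2e^{-7At/6}\le\kappa/100$. Markov's inequality proves \eqref{eq:upper}.

By Chebyshev's inequality, $(\Pn-P)\tV\le\gamma/10$ except with probability $100e^{At}/(\gamma^2n)\le0.01$. If $\varphi$ is satisfiable, Proposition~\ref{prop:reduction}(d) then gives $s\Pn\tV\le4\kappa$. Therefore
\[
\Lhat\ge L_n(f_\mu)\ge\Pn\log p-\beta\ge\Gamma_n-5\kappa.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:worst} and \ref{thm:model}}

We first describe the step common to both proofs. Suppose that an algorithm runs in time $\mathcal T$ and has accuracy $\eps\le\kappa$. Construct $p$, draw $X_1,\dots,X_n$ with $n$ as in \eqref{eq:n}, and run the algorithm, stopping it after time $\mathcal T$. The conclusions of Proposition~\ref{prop:reduction} and Lemma~\ref{lem:sample} hold with probability at least $0.97$.

Suppose that the algorithm estimates $\Lhat$. If $\varphi$ is far, then $sV\ge10\kappa$ everywhere, and \eqref{eq:upper} gives $\Lhat\le\Gamma_n-8\kappa$. If $\varphi$ is satisfiable, then $\Lhat\ge\Gamma_n-5\kappa$. So comparing the estimate with $\Gamma_n-6.5\kappa$ distinguishes the two cases.

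Suppose instead that the algorithm returns a measure $\nu$. If $\varphi$ is satisfiable and $\nu$ is an $\eps$-approximate NPMLE, then $L_n(f_\nu)\ge\Gamma_n-6\kappa$. By \eqref{eq:upper}, $\int e^{-sV}d\nu\ge e^{-8\kappa}$. Since $e^{-At}\le\kappa\le d$,
\[
\nu(V\le0.9\gamma)\ge e^{-8\kappa}-e^{-9\kappa}\ge\kappa e^{-9\kappa}\ge1/n .
\]
Draw $10n$ points from $\nu$, and accept if $V<0.95\gamma$ at one of them. A far formula is never accepted. In this case, therefore, the algorithm only needs to succeed when $\varphi$ is satisfiable.

Either test is correct with probability at least $0.6$, which repetition amplifies. Its running time is $(n\mathcal T)^C$. This allows for finite precision. The reduction only draws Gaussian and uniform variables and evaluates explicit sums. We compute these sums to $n^C$ digits and generate the digits of each sample when they are requested. This changes all probabilities by $o(1)$.

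\begin{proof}[\textbf{Proof of Theorem~\ref{thm:worst}}]
Take $k=4A$ and $n=\lceil e^{13d}\rceil$. In both cases below, $d\ge7At$ for large $N$, so \eqref{eq:n} holds. Also, once $t$ is large,
\[
d\le\log n\le CN/\log t\le N.
\]

For (i), let $t=\lfloor\log(1/\delta)/(2A)\rfloor$. If $\delta_0$ is small, then $t\ge t_0$ and $\kappa\ge e^{-2At}N\ge\delta\log n$. Moreover, $\log\log(1/\delta)\le2\log t$.

For (ii), let $t=\lfloor\log N/(3A)\rfloor$. For large $N$, we have $\kappa\ge\gamma^2N^{2/3}/100\ge\sqrt{\log n}$. Moreover, $\log\log\log n\le2\log t$.

In both cases $\mathcal T=O(n^{2c\log t})$. The test then takes time at most
\[
\exp\{CN(c+1/\log t)\}.
\]
If $c$ and $\delta_0$ are small enough, this is $O(2^{c_0N})$, which contradicts Gap-ETH.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:model}}]
Take $k=\lceil32A/\alpha\rceil$. With $C$ as in Proposition~\ref{prop:reduction}(a), let
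\[
t=\lceil2CN/\log N\rceil,\qquad n=\lceil e^{kt/4}\rceil .
\]
For large $N$ we have $d\le t\le N$. So \eqref{eq:n} holds, $d\le\alpha\log n$, and $\kappa\ge e^{-At}\ge n^{-\alpha}$.

Let $\varphi$ be satisfiable, and let $\mu$ be as in Proposition~\ref{prop:reduction}(d). Since $f_\mu\ge e^{-\beta}p$, the total variation distance between $p$ and $f_\mu$ is at most $\beta$. Put $R=5\sqrt{\log n}$. For each $\theta$, we have $\|\theta+G\|\ge\|\theta\|$ with probability at least $1/2$. Using $\int e^{\|x\|^2/8}Q(x)\,dx=2^{d/2}$, we get
\[
\mu(\|\theta\|>R)\le2\int_{\|x\|>R}f_\mu\le2^{1+3d/2}e^{-R^2/8}\le2n^{-2}.
\]
Let $\mu'$ be $\mu$ conditioned on $B(0,R)$. The laws of $n$ independent samples from $p$ and from $f_{\mu'}$ differ in total variation by at most
\[
n\beta+2/n\le2Ne^{-kt/4}+2/n=o(1).
\]
Hence an algorithm with the stated property succeeds on the simulated data with probability at least $2/3-o(1)$, and the test above applies. Since $\log n\log\log n=O(N)$, the test takes time $O(2^{c_0N})$ if $c$ is small enough. This contradicts Gap-ETH.
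\end{proof}

\section{Proofs of Results in Section \ref{sec:alg}}\label{sec:algproofs}

\begin{lemma}[Success probability of sampled mean shift]\label{lem:shift}
For every $\mu$ and every $T\ge1$, the output of \textnormal{\textsc{SampledShift}}$(\mu,T)$ satisfies
\[
\Pr\Bigl(\Psi_\mu(\theta_T)\ge e^{-2^{1-T}\log n}\max_{\R^d}\Psi_\mu\Bigr)\ge\tfrac14\,n^{-(4T+2)} .
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_\mu$, let $z$ be a global maximizer, and put $\pi=\pi_z$. The equation $\nabla\Psi(z)=0$ says that $\sum_i\pi(i)X_i=z$. From $\Psi(z)\ge\Psi(X_i)\ge\phi(0)/(nf_\mu(X_i))$ we get $\pi(i)\le e^{-\|X_i-z\|^2/2}$. Hence
\begin{equation}\label{eq:variance}
\sum_i\pi(i)\|X_i-z\|^2\le2\sum_i\pi(i)\log\frac1{\pi(i)}\le2\log n .
\end{equation}
Because $\pi$ has mean $z$, for every $\theta$ we have
\begin{equation}\label{eq:klshift}
0\le\KL(\pi\|\pi_\theta)=\frac{\|\theta-z\|^2}2+\log\frac{\Psi(\theta)}{\Psi(z)}\le\frac{\|\theta-z\|^2}2 .
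\end{equation}
The left inequality is the bound $\Psi(\theta)\ge e^{-\|\theta-z\|^2/2}\Psi(z)$, which also appears in \cite{GM}.

Let $\mathbf P$ be the law of all indices drawn by the procedure. Let $\mathbf Q$ be the law under which they are independent with distribution $\pi$. By \eqref{eq:variance}, $\E_{\mathbf Q}\|\theta_j-z\|^2\le2^{1-j}\log n$ for $0\le j\le T$. The chain rule and \eqref{eq:klshift} give
\[
\KL(\mathbf Q\|\mathbf P)\le\log n+\sum_{j=1}^T2^{j-1}\,\E_{\mathbf Q}\|\theta_{j-1}-z\|^2\le(2T+1)\log n .
\]
By Markov's inequality, the event $E=\{\|\theta_T-z\|^2\le2^{2-T}\log n\}$ has $\mathbf Q(E)\ge1/2$. Data processing gives
\[
\mathbf Q(E)\log\frac1{\mathbf P(E)}\le\KL(\mathbf Q\|\mathbf P)+\log2 .
\]
So $\mathbf P(E)\ge n^{-(4T+2)}/4$. On $E$, the left inequality in \eqref{eq:klshift} gives the claimed bound on $\Psi(\theta_T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:alg}}]
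Consider a round in which $\mu$ is updated, and put $v_i=\min\{\phi(X_i-\theta)/f_\mu(X_i),2n\}$. The average of the $v_i$ is at least $\min\{\Psi_\mu(\theta),2\}\ge1+\eps_1$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, the log-likelihood increases by at least
\[
\frac1n\sum_i\log\bigl(1+h(v_i-1)\bigr)\ge h\eps_1-4n^2h^2=\frac{\eps_1^2}{16n^2}.
\]
The initial gap is at most $\log n$, so there are at most $I$ rounds.

We have $2^{1-T}\log n\le\eps/2$. By Lemma~\ref{lem:shift}, each round finds $\theta$ with $\Psi_\mu(\theta)\ge e^{-\eps/2}\max\Psi_\mu$, except with probability $1/(nI)$. If all rounds succeed, the output satisfies $\max\Psi_\mu\le e^\eps$. Jensen's inequality then gives, for every $\nu$,
\[
L_n(f_\nu)-L_n(f_\mu)\le\log\int\Psi_\mu\,d\nu\le\eps .
\]

We store the values $f_\mu(X_i)$ and update them in each round. One run of \textsc{SampledShift} then costs $O(2^Tnd)$ operations. Since $1/\eps\le2^T\le n^T$, the total cost is $d\,n^{O(T)}$.
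\end{proof}

\section{Proofs of Results in Section \ref{sec:proper}}\label{sec:properproofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:proper}}]
Let $\varphi$ be a 3-CNF formula, and let $N$ be its number of variables plus its number of clauses. Form the system \eqref{eq:c1}--\eqref{eq:c3} with $k=N$. Let $d$ be the number of symbols, so that $N^2\le d\le12N^3$. Identify $\F$ with $\{0,\dots,4\}$, and put
\[
\vartheta(a)=\arcsin\frac a{8d}\in[0,1/d].
\]
If $\varphi$ is satisfiable, let $\mu$ be the law of $(\vartheta(y_j))_{j\le d}$ for $y\sim\mathsf H$.

\emph{Simulating the samples.} On $\R$, let $g(x)=\min_a\phi(x-\vartheta(a))$ and $\eta=1-\int g$. The minimum is attained at $a=0$ or $a=4$. So $\eta$ is the total variation distance between $N(0,1)$ and $N(\vartheta(4),1)$. It is of order $1/d$, and it is at most $1/d$.

A sample from $f_\mu$ can be generated as follows. Let $S$ contain each coordinate independently with probability $\eta$. Draw the coordinates outside $S$ from $g/(1-\eta)$. Draw $y\sim\mathsf H$, and draw each coordinate $j\in S$ from $(\phi(\cdot-\vartheta(y_j))-g)/\eta$.

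Only $y_S$ is used. When $|S|<k$, Lemma~\ref{lem:zk} allows us to draw it from $\mathsf S_S$ instead. When $|S|\ge k$, we output zero. This happens with probability at most $\binom dk\eta^k\le1/N!$. With rejection sampling for the one-dimensional densities, the resulting sampler runs in polynomial time for every $\varphi$. If $\varphi$ is satisfiable, then $2^N$ of its outputs are within total variation distance $o(1)$ of independent samples from $f_\mu$, because $2^N/N!\to0$.

\emph{Testing the output.} Let $\ell_0,\dots,\ell_4$ be the Lagrange polynomials for the nodes $0,\dots,4$. Define
\[
V(\theta)=\sum_c\ \sum_{a\text{ violating }c}\ \prod_{j\in c}\ell_{a_j}(8d\sin\theta_j)^2\ \ge0 .
\]
Here $c$ ranges over the constraints, and $a$ over assignments of the symbols in $c$.

Since $\sum_a\ell_a=1$, for any $\theta$ and $j$ there is $y_j$ with $|\ell_{y_j}(8d\sin\theta_j)|\ge1/5$. If $\varphi$ is unsatisfiable, this $y$ violates some constraint, by Lemma~\ref{lem:zk}(i). So in that case $V\ge5^{-10}$ on all of $\R^d$.

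If $\varphi$ is satisfiable, then $V=0$ on the support of $\mu$. The frequencies of $V$ have norm at most $40$, and its coefficients have absolute sum $O(d^{41})$. By \eqref{eq:deconv}, $\|\tV\|_\infty=O(d^{41})$. Any $\nu$ with $\|f_\nu-f_\mu\|_1\le d^{-42}$ therefore satisfies
\[
\int V\,d\nu=\int\tV\,(f_\nu-f_\mu)=O(1/d).
\]

Run the algorithm on simulated samples, stopping it at its time bound. For large $N$, it reads at most $2^N$ samples. Draw $\theta$ from its output, and accept if $V(\theta)<5^{-11}$. An unsatisfiable formula is never accepted. A satisfiable formula is accepted with probability at least $2/3-o(1)$, by Markov's inequality. Since $d\le12N^3$, both assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:fg}}]
Let $(h_\alpha)$ be the orthonormal Hermite basis of $L^2(\phi)$, indexed by multi-indices. Then
\[
f_\mu/\phi=\sum_\alpha c_\alpha h_\alpha,\qquad c_\alpha=\E h_\alpha(X_1)=\int\frac{\theta^\alpha}{\sqrt{\alpha!}}\,\mu(d\theta).
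\]
By Jensen's inequality and the multinomial theorem, $\sum_{|\alpha|=j}c_\alpha^2\le1/j!$. In particular, $\|f_\mu/\phi\|_{L^2(\phi)}\le2$. Gaussian hypercontractivity gives $\|h_\alpha\|_{L^4(\phi)}^2\le3^{|\alpha|}$. So $\E h_\alpha(X_1)^2\le2\cdot3^{|\alpha|}$ by Cauchy--Schwarz.

Let $K=\lfloor\log n/(2\log(3d+3))\rfloor$ and $\widehat f=\phi\sum_{|\alpha|\le K}(\Pn h_\alpha)h_\alpha$. This sum has at most $(d+1)^K\le\sqrt n$ terms, so it can be computed in polynomial time. Moreover,
\[
\E\|\widehat f-f_\mu\|_1^2\le\E\|(\widehat f-f_\mu)/\phi\|_{L^2(\phi)}^2\le\frac2{(K+1)!}+\frac{2(3d+3)^K}n .
\]
The second term is at most $2n^{-1/2}$. For $d\le\log^4n$ we have $K+1\ge(1-o(1))\log n/(8\log\log n)$, and hence $(K+1)!\ge n^{1/8-o(1)}$. So the expected error is $O(n^{-1/17})$. For a proper estimator, minimize $\|f_\nu-\widehat f\|_1$ over $\nu$ supported in the unit ball. This at most doubles the error, which proves (i).

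For (ii), suppose that such an estimator exists. Given $d$, run it with $n=\lceil\exp(d^{42/127})\rceil$. Then $d\le\log^4n$, and the error is at most $(\log n)^{-127}\le d^{-42}$ with probability at least $2/3$. The running time is $n^{O(1)}=2^{o(d^{1/3})}$. By Theorem~\ref{thm:proper}, this contradicts ETH.
\end{proof}

\end{document}
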